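\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\dia}{\diamond}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gGm}{\mathbf{G}_m}
\DeclareMathOperator{\gGO}{\mathbf{GO}}
\DeclareMathOperator{\gGL}{\mathbf{GL}}
\DeclareMathOperator{\gPGL}{\mathbf{PGL}}
\DeclareMathOperator{\gPGO}{\mathbf{PGO}}
\DeclareMathOperator{\gAut}{\mathbf{Aut}}
\DeclareMathOperator{\gOut}{\mathbf{Out}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[Trialitarian automorphisms and reflections]{Trialitarian
  automorphisms, reflections, and symmetric compositions}
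\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $n$ be a $3$-fold Pfister form over an arbitrary field.
  Chernousov, Knus and Tignol proved that the outer automorphisms of
  order~$3$ of $\gPGO^+(n)$ correspond bijectively to the symmetric
  compositions for $n$ up to scalars, and that conjugacy corresponds to
  similarity. We give a short proof, uniform in the characteristic. It
  rests on a single identity in the automorphism group: if $\rho$ is
  attached to a symmetric composition, then right multiplication by an
  anisotropic vector $x$ acts on $\gPGO^+(n)$ as $\rho s_x\rho$, where
  $s_x$ is the reflection defined by~$x$.
\end{abstract}

\maketitle

\section{Introduction}

If $n$ is the norm of an octonion algebra over a field $F$, the
algebraic group $G=\gPGO^+(n)$ is adjoint of type~$\mathrm{D}_4$. Its
automorphisms act on the Dynkin diagram, whence an exact sequence
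\begin{equation}
  \label{eq:exact}
  1\to G(F)\xrightarrow{\Int}\gAut(G)(F)\xrightarrow{\pi}\Sym_3.
\end{equation}
The elements of order~$3$ of $\gAut(G)(F)$ that are not inner are called
\emph{trialitarian automorphisms}. Each symmetric composition $\star$ on
the underlying quadratic space gives rise to such an automorphism
$\rho_\star$. Chernousov, Knus and Tignol \cite[Theorems~5.8
and~6.4]{CKT} showed that every trialitarian automorphism arises in this
way, that $\rho_\star$ determines $\star$ up to a scalar, and that
conjugacy classes of automorphisms match similarity classes of
compositions. The purpose of this paper is to give a simpler proof of
these results, which appear below as Theorems~\ref{thm:bijection}
and~\ref{thm:conjugacy}. The description of the fixed group scheme of
$\rho_\star$ in \cite[Theorem~6.6]{CKT} is recovered in
Theorem~\ref{thm:fixed}.

The idea is to compute inside the automorphism group. Every similarity
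$f$ of $n$ defines by conjugation an automorphism $[f]$ of $G$. An
anisotropic vector $x$ provides three similarities: the reflection $s_x$
and the multiplications $\ell_x\colon y\mapsto x\star y$ and
$r_x\colon y\mapsto y\star x$. We shall see that
\begin{equation}
  \label{eq:intro}
  [r_x]=\rho_\star\,[s_x]\,\rho_\star.
\end{equation}
The multiplication can thus be read off from the automorphism.
Injectivity of $\star\mapsto\rho_\star$ and compatibility with
conjugation follow at once. To reach a given trialitarian automorphism
$\tau$, we twist a composition so that its right multiplications become
$\tau[s_x]\tau$. Its left multiplications are then
$\tau^2[s_x]\tau^{-1}$. The relation $\tau^3=\Id$ says that the two are
inverse to each other, and this property characterizes symmetric
compositions.

Besides the para-octonion example, the argument uses only the three
general facts listed in Section~\ref{sec:reflections}. The principle of
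triality is proved along the way, no classification of composition
algebras is needed, and no characteristic is treated separately. Most of
the equivalences of \cite[Lemma~4.2]{CKT} become unnecessary, and
\eqref{eq:intro} replaces both the reconstruction of a Clifford algebra
isomorphism from $\rho_\star$ in \cite[Proposition~4.7]{CKT} and the
analysis of twisted products in \cite[Lemmas~5.1 and~5.2]{CKT}.

Several ingredients are classical. The construction of $\rho_\star$ from
the Clifford algebra is that of \cite[\S35]{KMRT} and \cite{CKT}, where
the use of symmetric compositions is credited to Rost. The effect of
triality on a product of two reflections is well known for octonions;
see \cite[\S3.2]{SV} and \cite{CS}. Twisting goes back to
Petersson~\cite{Pet} and is also the source of surjectivity in
\cite{CKT}. Recovering a multiplication from a class of involutions and
an automorphism of order~$3$ is the theme of the groups with triality of
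Glauberman and Doro; see \cite{Hall}. What we add is the use of
\eqref{eq:intro} as an explicit inverse of the correspondence, and the
proof that results from it.

The conjugacy classes were determined a second time by Chernousov,
Elduque, Knus and Tignol~\cite{CEKT}, with the fixed groups as a key tool
and a separate study of characteristic~$3$. In characteristic different
from~$2$, Knus and Tignol~\cite{KT} treated type~${}^3\mathrm{D}_4$ by
means of trialitarian algebras, and Alsaody~\cite{Als}, building
on~\cite{CKT}, extended the correspondence to compositions that need not
be symmetric. A general account of triality in all characteristics is
given by Barry and Tignol~\cite{BT}.

\medskip

The field $F$ is arbitrary, and $K$ is an algebraic closure of $F$.

\section{Similarities and reflections}
\label{sec:reflections}

We fix a $3$-fold Pfister quadratic space $(S,n)$ over $F$, that is, the
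space underlying an octonion algebra with its norm. The polar form
$b(x,y)=n(x+y)-n(x)-n(y)$ is nonsingular. We write $S_R=S\otimes_FR$ for
a commutative $F$-algebra $R$. The anisotropic vectors are Zariski dense
in $S_K$, and in particular they span it.

Let $\gGO(n)$ be the group of similarities of $n$, and let $\mu(f)$ be
the multiplier of a similarity $f$, so that $n(f(x))=\mu(f)n(x)$. The
class of an invertible linear map $f$ in $\gPGL(S)$ is denoted by $[f]$.
The closed subgroup $\gPGO(n)=\gGO(n)/\gGm$ of $\gPGL(S)$ has
$\gGO(n)(F)/F^\times$ as its group of $F$-points. For anisotropic $a$,
the \emph{reflection} $s_a$ is the isometry
\[
s_a(x)=x-n(a)^{-1}b(a,x)\,a.
\]
We have $s_a^2=\Id$ and $fs_af^{-1}=s_{f(a)}$ for every similarity $f$.
In the Clifford algebra $C(n)$ we have $axa^{-1}=-s_a(x)$.

The following standard facts hold in every characteristic.
\begin{enumerate}
\item[(A)]
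  The algebra $C(n)$ is central simple of dimension~$2^8$. The group
  $\gPGO(n)$ acts on the even part $C_0(n)$ by the algebra automorphisms
  \[
  C_0[f]\colon xy\mapsto\mu(f)^{-1}f(x)f(y).
  \]
  The kernel $G=\gPGO^+(n)$ of its action on the center of $C_0(n)$ is
  its identity component. This subgroup has index~$2$ and contains no
  $[s_a]$. It is smooth and adjoint of type~$\mathrm{D}_4$. See
  \cite[\S\S8, 13, 23, 26]{KMRT}.
\item[(B)]
  Every isometry of $S_K$ is a product of reflections
  (Cartan--Dieudonn\'e, see \cite[I.5.1]{Che}). Since similarities over
  $K$ are multiples of isometries, the elements of $G(K)$ are the classes
  of the products of an even number of reflections.
\item[(C)]
  There is an exact sequence $1\to G\to\gAut(G)\to\gOut(G)\to1$ with
  $\gOut(G)(K)\simeq\Sym_3$; see \cite[Theorem~7.1.9]{Con}. Hence
  \eqref{eq:exact} is exact.
\end{enumerate}
Since $G$ is smooth, two homomorphisms from $G$ to an algebraic group
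are equal if they agree on $G(K)$. Likewise, a homomorphism factors
through a closed subgroup scheme if it maps $G(K)$ into it.

\begin{lemma}
  \label{lem:proportional}
  Let $A$, $B\colon S_K\to W$ be $K$-linear maps, with $A$ injective. If
  $B(x)\in KA(x)$ for all anisotropic $x$, then $B=\varepsilon A$ for
  some $\varepsilon\in K$.
\end{lemma}

\begin{proof}
  The image of $B$ lies in that of $A$, and the finitely many eigenspaces
  of $A^{-1}B$ cover a dense subset of $S_K$. One of them is therefore
  $S_K$.
\end{proof}

\begin{lemma}
  \label{lem:faithful}
  The action of $\gPGO(n)(K)$ on $G$ by conjugation is faithful.
\end{lemma}

\begin{proof}
  Suppose $[f]$ centralizes $G(K)$, and let $x$, $y$ be linearly
  independent anisotropic vectors. The maps $s_xs_y$ and
  $fs_xs_yf^{-1}=s_{f(x)}s_{f(y)}$ are proportional. Both fix the nonzero
  subspace orthogonal to $x$, $y$, $f(x)$, $f(y)$, so they are equal.
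  Hence $f$ preserves the image of
  \[
  \Id-s_xs_y\colon z\mapsto
  n(x)^{-1}b\bigl(s_y(x),z\bigr)\,x+n(y)^{-1}b(y,z)\,y,
  \]
  which is $Kx+Ky$ because $s_y(x)$ and $y$ are independent. Letting $y$
  vary, we get $f(x)\in Kx$. By Lemma~\ref{lem:proportional}, $f$ is a
  scalar.
\end{proof}

From now on we regard $\gPGO(n)(K)$ as a subgroup of $\gAut(G)(K)$.
Juxtaposition denotes the product in this group, and the value of an
automorphism $\phi$ at $[f]\in G(K)$ is written $\phi([f])$. Thus
$\phi\,[f]\,\phi^{-1}=\phi([f])$.

By (A) and \eqref{eq:exact}, the group $\gPGO(n)(F)$ is the inverse image
under $\pi$ of a subgroup of order~$2$ of $\Sym_3$. If $\tau$ is a
trialitarian automorphism, then $\pi(\tau)$ is a $3$-cycle, and therefore
\begin{equation}
  \label{eq:cosets}
  \gAut(G)(F)=\gPGO(n)(F)\cdot\{\Id,\tau,\tau^2\}.
\end{equation}

\section{Compositions}

\begin{defn}
  A \emph{composition} on $(S,n)$ is a bilinear map
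  $\star\colon S\times S\to S$ such that
  \[
  n(x\star y)=\lambda_\star n(x)n(y)\qquad\text{for all $x$, $y\in S$,}
  \]
  where $\lambda_\star\in F^\times$ is a constant, the \emph{multiplier}.
  It is \emph{normalized} if $\lambda_\star=1$, and \emph{symmetric} if
  $b(x\star y,z)=b(x,y\star z)$ for all $x$, $y$, $z\in S$.
\end{defn}

By linearization, these identities persist under scalar extension.

\begin{example}
  \label{ex:para}
  On an octonion algebra with norm $n$, the \emph{para-octonion} product
  $x\star y=\overline x\cdot\overline y$ is a symmetric composition
  \cite[\S34.A]{KMRT}. If $\star$ is a symmetric composition, then so are
  its nonzero scalar multiples and its \emph{opposite}
  $x\star^\op y=y\star x$.
\end{example}

For a composition $\star$, put $\ell_x(y)=x\star y$ and
$r_x(y)=y\star x$. We write $\ell_x^\star$ and $r_x^\star$ when several
compositions are present. For anisotropic $x$, these operators are
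similarities with multiplier $\lambda_\star n(x)$. Since
$\ell_x(y)=r_y(x)$, it follows that the linear maps $x\mapsto\ell_x$ and
$x\mapsto r_x$ are injective.

\begin{lemma}
  \label{lem:criterion}
  A composition $\star$ is symmetric if and only if $[r_x]=[\ell_x]^{-1}$
  for all anisotropic $x\in S_K$. In that case
  \begin{equation}
    \label{eq:inverse}
    r_x\ell_x=\ell_xr_x=\lambda_\star n(x)\Id
    \qquad\text{for all $x\in S_K$.}
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\dagger$ denote the adjoint with respect to $b$. For a similarity
  $f$ we have $f^\dagger=\mu(f)f^{-1}$, and $\mu(f^\dagger)=\mu(f)$.
  Symmetry of $\star$ means that $r_x=\ell_x^\dagger$ for all $x$. It
  implies \eqref{eq:inverse} for anisotropic $x$, hence for all $x$ by
  density.

  Conversely, suppose $[r_x]=[\ell_x]^{-1}=[\ell_x^\dagger]$ for all
  anisotropic $x$. By Lemma~\ref{lem:proportional}, there is a constant
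  $\varepsilon\in K$ with $r_x=\varepsilon\ell_x^\dagger$ for all $x$,
  that is,
  \[
  b(x\star y,z)=\varepsilon\,b(y\star z,x)
  \qquad\text{for all $x$, $y$, $z\in S_K$.}
  \]
  Using this relation three times, we get $\varepsilon^3=1$. Comparing
  the multipliers of $r_x$ and $\ell_x^\dagger$, we get
  $\varepsilon^2=1$. Hence $\varepsilon=1$.
\end{proof}

\begin{defn}
  A \emph{similarity} $f\colon\dia\to\star$ of symmetric compositions is
  an element $f\in\gGO(n)(F)$ such that $f(x\dia y)=f(x)\star f(y)$ for
  all $x$, $y\in S$. It is an \emph{isomorphism} if $\mu(f)=1$.
\end{defn}

Given a symmetric composition $\dia$ and $f\in\gGO(n)(F)$, the product
\[
{}^f\!\dia\colon(x,y)\mapsto f\bigl(f^{-1}(x)\dia f^{-1}(y)\bigr)
\]
is a symmetric composition with multiplier $\mu(f)^{-1}\lambda_\dia$, and
$f$ is a similarity $\dia\to\star$ exactly when $\star={}^f\!\dia$.
Similarities between normalized symmetric compositions are thus
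isomorphisms. Taking $f=\ell_e^\dia$ with $n(e)=1$, we see that each
similarity class contains a normalized composition.

\section{The automorphism attached to a symmetric composition}

Let $\star$ be a symmetric composition on $(S,n)$. Replacing $n$ by
$\lambda_\star n$ changes neither $G$ nor the reflections, so we assume
in this section that $\lambda_\star=1$. By \eqref{eq:inverse}, there is
an algebra homomorphism
\[
\alpha\colon C(n)\to\End_F(S\oplus S),\qquad
x\mapsto\begin{pmatrix}0&r_x\\ \ell_x&0\end{pmatrix}
\quad\text{for $x\in S$.}
\]
It is bijective, because $C(n)$ is simple and both sides have
dimension~$2^8$. It identifies $C_0(n)$ with the block diagonal
subalgebra $\End_FS\times\End_FS$, and $xy$ with
$(r_x\ell_y,\ell_xr_y)$. The group $G$ fixes the center of $C_0(n)$, so
it acts on each of the two factors. Since $\gAut(\End_FS)=\gPGL(S)$, we
obtain two homomorphisms defined over $F$,
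\[
\rho,\ \rho'\colon G\to\gPGL(S).
\]
For anisotropic $x$, $y\in S_K$, the automorphism $C_0[s_xs_y]$ is
conjugation by $xy$. Hence
\begin{equation}
  \label{eq:generators}
  \rho([s_xs_y])=[r_x\ell_y]\qquad\text{and}\qquad
  \rho'([s_xs_y])=[\ell_xr_y].
\end{equation}
In view of (B), both homomorphisms take values in $\gPGO(n)$, and then in
$G$ because $G$ is connected. We put $\rho_\star=\rho$. This is the map
denoted by $\rho_\star$ in \cite[\S4]{CKT}.

\begin{lemma}
  \label{lem:triple}
  Let $R$ be a commutative $K$-algebra, and let $f\in\gGO(n)(R)$ and
  $g$, $h\in\gGL(S)(R)$ satisfy
  \begin{equation}
    \label{eq:triple}
    h(x\star y)=f(x)\star g(y)\qquad\text{for all $x$, $y\in S_R$.}
  \end{equation}
  Then $[f]\in G(R)$, $\rho([f])=[g]$ and $\rho'([f])=[h]$. Moreover,
  \begin{equation}
    \label{eq:shift}
    \mu(f)\,g(x\star y)=h(x)\star f(y)
    \qquad\text{for all $x$, $y\in S_R$.}
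  \end{equation}
\end{lemma}

\begin{proof}
  The hypothesis reads $\ell_{f(x)}=h\ell_xg^{-1}$. For anisotropic
  $x\in S_K$ we invert both sides with the help of \eqref{eq:inverse},
  and find $r_{f(x)}=\mu(f)\,gr_xh^{-1}$. By linearity this holds for all
  $x\in S_R$, which is \eqref{eq:shift}. The two formulas together give
  \[
  C_0[f](xy)
  =\mu(f)^{-1}\bigl(r_{f(x)}\ell_{f(y)},\,\ell_{f(x)}r_{f(y)}\bigr)
  =\bigl(gr_x\ell_yg^{-1},\,h\ell_xr_yh^{-1}\bigr).
  \]
  The products $xy$ generate the even Clifford algebra, so
  $C_0[f]=\Int(g)\times\Int(h)$. The remaining assertions follow.
\end{proof}

\begin{thm}
  \label{thm:formula}
  The map $\rho=\rho_\star$ is a trialitarian automorphism of $G$. For
  all anisotropic $x\in S_K$, we have in $\gAut(G)(K)$
  \begin{equation}
    \label{eq:formula}
    [r_x]=\rho\,[s_x]\,\rho\qquad\text{and}\qquad
    [\ell_x]=\rho^{-1}[s_x]\,\rho^{-1}.
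  \end{equation}
  No other automorphism of $G$ satisfies the first of these identities
  for all such $x$.
\end{thm}

\begin{proof}
  Write an element of $G(K)$ as $[f]$ with $f=s_{a_1}\cdots s_{a_{2k}}$,
  and let $c=a_1\cdots a_{2k}$ in the even Clifford algebra over $K$.
  Then $\alpha(c)=(g,h)$, where $g$ and $h$ are products of operators
  $r_{a_i}$ and $\ell_{a_i}$, hence similarities. The lower left blocks
  in the relation $cx=f(x)c$ give $h\ell_x=\ell_{f(x)}g$, so
  $(f,g,h)$ satisfies \eqref{eq:triple}. Since $\mu(f)=1$,
  equation~\eqref{eq:shift} says that $(h,f,g)$ also satisfies
  \eqref{eq:triple}. Applying Lemma~\ref{lem:triple} to both triples, we
  get
  \[
  \rho([f])=[g],\quad\rho'([f])=[h],\qquad
  \rho([h])=[f],\quad\rho'([h])=[g].
  \]
  Thus $\rho\rho'=\Id$ and ${\rho'}^2=\rho$. It follows that $\rho$ is an
  automorphism with $\rho^3=\Id$ and $\rho^{-1}=\rho'$.

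  For anisotropic $x$, $y$, $z\in S_K$, equations \eqref{eq:generators}
  and \eqref{eq:inverse} give
  \[
  \rho([s_xs_ys_zs_x])=[r_x\ell_y][r_z\ell_x]
  =[r_x]\cdot\rho^{-1}([s_ys_z])\cdot[r_x]^{-1}.
  \]
  The automorphisms $\rho\,[s_x]$ and $[r_x]\,\rho^{-1}$ therefore agree
  on the generators $[s_ys_z]$ of $G(K)$. This proves the first identity
  in \eqref{eq:formula}, and the second is its inverse.

  If an automorphism $\phi$ satisfies $\phi\,[s_x]\,\phi=[r_x]$ for all
  anisotropic $x$, then
  \[
  \phi([s_xs_y])=(\phi\,[s_x]\,\phi)(\phi\,[s_y]\,\phi)^{-1}
  =[r_x\ell_y],
  \]
  so $\phi=\rho$ by \eqref{eq:generators}.

  Finally, suppose $\rho=[u]$ for some similarity $u$, and fix an
  anisotropic $y\in S_K$. For each anisotropic $x$ orthogonal to $u(y)$,
  \eqref{eq:formula} yields
  \[
  \ell_y(x)=r_x(y)\in K\,us_xu(y)=K\,u^2(y).
  \]
  These vectors $x$ span the hyperplane $u(y)^\perp$, since $n$ does not
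  vanish identically on it. So the invertible map $\ell_y$ sends a
  hyperplane into a line, which is absurd. Hence $\rho$ is not inner.
\end{proof}

\section{The correspondence}

\begin{thm}
  \label{thm:bijection}
  The map $\star\mapsto\rho_\star$ induces a bijection from the set of
  symmetric compositions on $(S,n)$, taken up to a factor in $F^\times$,
  onto the set of trialitarian automorphisms of $G$ defined over $F$.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:formula}, we have $\rho_\star=\rho_\dia$ if and
  only if $[r_x^\star]=[r_x^\dia]$ for all anisotropic $x\in S_K$. By
  Lemma~\ref{lem:proportional}, this means that $\dia$ is a multiple of
  $\star$. The factor lies in $F^\times$, because both products are
  nonzero and defined over $F$. So the map is well defined and injective.

  Let $\tau$ be a trialitarian automorphism. Choose a symmetric
  composition $\star$ (Example~\ref{ex:para}) and put $\rho=\rho_\star$.
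  Passing to $\star^\op$ interchanges $\ell_x$ and $r_x$, so by
  Theorem~\ref{thm:formula} it replaces $\rho$ by $\rho^{-1}$. As
  $\pi(\tau)$ and $\pi(\rho)$ are $3$-cycles, we may assume they are
  equal. Then \eqref{eq:exact} provides $u$, $v\in\gGO(n)(F)$ such that
  \[
  \tau=[u]\,\rho=\rho\,[v].
  \]
  The product
  \[
  x\dia y=u\bigl(v(x)\star y\bigr)
  \]
  is a composition on $(S,n)$, with $r_x^\dia=ur_x^\star v$ and
  $\ell_x^\dia=u\ell^\star_{v(x)}$. Using \eqref{eq:formula}, together
  with $s_{v(x)}=vs_xv^{-1}$ and $\rho^{-1}=\rho^2$, we find for
  anisotropic $x\in S_K$
  \begin{align*}
    [r_x^\dia]&=[u]\,\rho\,[s_x]\,\rho\,[v]=\tau\,[s_x]\,\tau,\\
    [\ell_x^\dia]&=[u]\,\rho^2\,[v]\,[s_x]\,[v]^{-1}\rho^{-1}
    =\tau^2\,[s_x]\,\tau^{-1}.
  \end{align*}
  Since $\tau^2=\tau^{-1}$, these elements are inverse to each other. By
  Lemma~\ref{lem:criterion}, the composition $\dia$ is symmetric. The
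  first line and the uniqueness in Theorem~\ref{thm:formula} now give
  $\tau=\rho_\dia$.
\end{proof}

\section{Conjugacy classes and fixed points}

\begin{prop}
  \label{prop:transport}
  Let $\star$ and $\dia$ be symmetric compositions on $(S,n)$, and let
  $f\in\gGO(n)(F)$. Then $\rho_\star=[f]\,\rho_\dia\,[f]^{-1}$ if and
  only if some multiple of $f$ by an element of $F^\times$ is a
  similarity $\dia\to\star$.
\end{prop}

\begin{proof}
  Put $\phi=[f]\,\rho_\dia\,[f]^{-1}$. For anisotropic $x\in S_K$ we have
  \[
  \phi\,[s_{f(x)}]\,\phi=[f]\,\rho_\dia\,[s_x]\,\rho_\dia\,[f]^{-1}
  =[fr_x^\dia f^{-1}],
  \]
  and $fr_x^\dia f^{-1}$ is right multiplication by $f(x)$ for the
  composition ${}^f\!\dia$. By Theorem~\ref{thm:formula}, $\phi$ is the
  automorphism attached to ${}^f\!\dia$. By Theorem~\ref{thm:bijection},
  it equals $\rho_\star$ if and only if there is an
  $\varepsilon\in F^\times$ with
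  $f(x\dia y)=\varepsilon f(x)\star f(y)$ for all $x$, $y\in S$. This
  equation says that $\varepsilon f$ is a similarity $\dia\to\star$.
\end{proof}

\begin{thm}
  \label{thm:conjugacy}
  For symmetric compositions $\star$, $\dia$ on $(S,n)$, choose
  normalized symmetric compositions $\overline\star$, $\overline\dia$ in
  their respective similarity classes. The following are equivalent:
  \begin{enumerate}
  \item[(a)] there is a similarity $\dia\to\star$;
  \item[(b)] there is an isomorphism $\overline\dia\to\overline\star$;
  \item[(c)] $\rho_\dia$ is conjugate to $\rho_\star$ in $\gAut(G)(F)$;
  \item[(d)] $\rho_{\overline\dia}$ is conjugate to
    $\rho_{\overline\star}$ in $\gAut(G)(F)$.
  \end{enumerate}
  Consequently, the conjugacy classes of trialitarian automorphisms of
  $G$ over $F$ are in bijection with the similarity classes of symmetric
  compositions on $(S,n)$, and with the isomorphism classes of normalized
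  ones.
\end{thm}

\begin{proof}
  By \eqref{eq:cosets} with $\tau=\rho_\dia$, every conjugate of
  $\rho_\dia$ in $\gAut(G)(F)$ has the form $[f]\,\rho_\dia\,[f]^{-1}$
  with $f\in\gGO(n)(F)$. Proposition~\ref{prop:transport} therefore gives
  (a)$\iff$(c). Since similarities between normalized compositions are
  isomorphisms, we get (b)$\iff$(d) as a special case, and also
  (a)$\iff$(b). The last assertion follows with
  Theorem~\ref{thm:bijection}.
\end{proof}

Let $\gAut(\star)$ be the subgroup scheme of $\gGO(n)$ that preserves a
symmetric composition $\star$, and let $G^{\rho_\star}$ be the subgroup
scheme of $G$ fixed by $\rho_\star$. These schemes need not be smooth.

\begin{thm}
  \label{thm:fixed}
  The map $f\mapsto[f]$ is an isomorphism of group schemes
  $\gAut(\star)\to G^{\rho_\star}$.
\end{thm}

\begin{proof}
  It suffices to check this over $K$. Let $R$ be a commutative
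  $K$-algebra. If $f\in\gAut(\star)(R)$, then Lemma~\ref{lem:triple} with
  $g=h=f$ shows that $[f]\in G^{\rho_\star}(R)$. A scalar
  $\varepsilon\in R^\times$ preserves $\star$ only if
  $\varepsilon=\varepsilon^2$, so the homomorphism is injective.

  The triples $([f],[g],[h])$ that satisfy \eqref{eq:triple} up to a unit
  factor define a closed subgroup scheme of $\gPGL(S)^3$, namely the
  stabilizer of the line spanned by $\star$ in the space of bilinear
  maps. The homomorphism $(\Id,\rho_\star,\rho_\star^{-1})$ maps $G(K)$
  into this subgroup, by the first paragraph of the proof of
  Theorem~\ref{thm:formula}, and hence factors through it. Now, after a
  faithfully flat extension of $R$, any element of $G^{\rho_\star}(R)$
  has the form $[f]$ with $f\in\gGO(n)(R)$. The triple $([f],[f],[f])$
  lies in the stabilizer, so
  $f(x\star y)=\varepsilon f(x)\star f(y)$ for a unit $\varepsilon$, and
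  $\varepsilon f\in\gAut(\star)(R)$. Thus the homomorphism is also
  locally surjective for the flat topology.
\end{proof}

As in \cite[\S9]{CKT}, explicit lists of conjugacy classes now follow
from the known classification of symmetric compositions. For instance,
over an algebraically closed field there are exactly two isomorphism
classes of normalized symmetric compositions of dimension~$8$, by
\cite{Pet} and \cite{EP}. One is the para-octonion composition, whose
automorphism group has type~$\mathrm{G}_2$. The other is the split Okubo
composition, whose automorphism group is $\gPGL_3$ in characteristic
different from~$3$; see \cite[\S34]{KMRT}. Theorems~\ref{thm:conjugacy}
and~\ref{thm:fixed} then yield exactly two conjugacy classes of
trialitarian automorphisms, with these automorphism groups as fixed
groups.

\end{document}
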